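\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\gm}{g_{\max}}

\begin{document}

\begin{abstract}
We prove that the Hartshorne-Rao module of a general curve in $\PP^3$ has the Strong Lefschetz Property, for every degree and genus allowed by Brill-Noether theory. The same holds for a general rational curve together with any number of general lines. Unions of lines, for which Migliore, Nagel, Peterson and Teixeira Turatti treated the first three powers of a linear form and conjectured the rest, are the case of smallest arithmetic genus. The proof combines two specializations to a quadric surface, in one of which the quadric collapses onto a double plane. In $\PP^n$, $n\ge4$, we obtain the Strong Lefschetz Property for general unions of lines and for general curves of genus $g$ and degree at least $ng+1$.
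\end{abstract}

\title[Hartshorne-Rao modules of general curves]{The Strong Lefschetz Property for Hartshorne-Rao modules of general curves in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero, and $R$ denotes the homogeneous coordinate ring of $\PP^n$, $n\geq 3$. The Hartshorne-Rao module of a reduced curve $C\subset\PP^n$ is the finite length $R$-module
\[
M(C)=\bigoplus_{t\in\mathbb Z}H^1(\mathcal I_C(t)).
\]
It has the Strong Lefschetz Property (SLP) if, for a general linear form $L$, all the maps $\times L^m\colon[M(C)]_e\to[M(C)]_{e+m}$ have maximal rank. Asking this only for $m=1$ gives the Weak Lefschetz Property (WLP).

By a theorem of Rao \cite{Rao}, smooth space curves realize all modules of finite length up to shift, so some hypothesis on $C$ is needed. Migliore, Nagel, Peterson and Teixeira Turatti \cite{MNPT} showed that for a general union of lines in $\PP^3$ the maps $\times L^m$ have maximal rank when $m\le3$, and they conjectured SLP \cite[Conjecture 6.1]{MNPT}. They also proved WLP for general rational curves. For general Brill-Noether curves, WLP follows from Larson's theorem on hyperplane sections \cite{LaSec}. Franco \cite{Fr} has determined when SLP holds for curves on rational normal surface scrolls.

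Our aim is to treat all powers of $L$ and all genera at once. Put
\[
\rho(d,g)=4d-3g-12,\qquad \gm(d)=\lfloor 4d/3\rfloor-4 .
\]
Call $(d,g)$ \emph{admissible} if $d\geq1$ and $1-d\le g\le\max\{0,\gm(d)\}$. A \emph{general curve of type $(d,g)$} in $\PP^3$ means the following.
\begin{itemize}
\item If $g\le0$, it is a general disjoint union of a smooth rational curve of degree $d+g$ and $-g$ lines.
\item If $g\ge1$, so that $\rho(d,g)\ge0$, it is a general member of the unique component of the Hilbert scheme that parametrizes nondegenerate curves of degree $d$ and genus $g$ with general moduli.
\end{itemize}

\begin{theorem}\label{A}
Let $C\subset\PP^3$ be a general curve of any admissible type. Then $M(C)$ has SLP.
\end{theorem}

The case $g=1-d$ is the conjecture just mentioned. At the other end, $\gm(d)$ is the largest genus of a nondegenerate space curve of degree $d\geq 3$ with general moduli. In higher dimension we prove the following.

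\begin{theorem}\label{B}
Let $n\ge4$, and let $C\subset\PP^n$ be a general union of lines, or a general nonspecial curve of genus $g\ge0$ and degree $d\ge ng+1$. Then $M(C)$ has SLP.
\end{theorem}

As in \cite{MNPT}, we study the intersection of $C$ with a multiple hyperplane. Section \ref{s2} sets this up and lists the known results that we use, chiefly the maximal rank theorems. In Section \ref{s3} we move part of a general space curve onto a quadric, following the method of Hirschowitz and Hartshorne \cite{Hi,HH1}. The genus is controlled by alternately specializing and smoothing, as in Larson's work \cite{LaRed}.

Section \ref{s4} contains two reduction steps. The first passes from $(e,m)$ to $(e-2,m)$. The second passes from $(e,m)$ to $(e,m-2)$, and it is what allows large genus when $e$ is small. Both exploit the fact that a multiple plane does not see the singular points of a curve that lie off it. We may therefore impose many extra incidences, and their number can be chosen to make the count of conditions exact. Theorem \ref{A} is proved in Section \ref{s5}, and Theorem \ref{B} in Section \ref{s6}. We do not reach the full Brill-Noether range for $n\ge4$; this is discussed in Section \ref{s7}.

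\section{A restriction map and some facts about general curves}\label{s2}

Write $R=\KK[x,y_0,\dots,y_{n-1}]$, $S=\KK[y_0,\dots,y_{n-1}]$, $p_i=\dim [S]_i$ and $[a]_+=\max\{a,0\}$. Let $H$ be the hyperplane $x=0$. Throughout, $e\ge-1$, $m\ge1$ and $t=e+m$. We set
\[
N(e,m)=\dim[R/(x^m)]_t=p_{e+1}+\dots+p_t,\qquad D(e,m)=N(e,m)/m .
\]
For $n=3$ one computes
\begin{equation}\label{D}
D(e,m)=\frac{m^2+3(e+2)m+3(e+2)^2-1}{6}.
\end{equation}

Let $C$ be a reduced curve of degree $d$ that is transverse to $H$, meaning that it meets $H$ in $d$ distinct points. Consider the restriction map
\[
\Phi_{e,m}(C)\colon [R/(x^m)]_t\longrightarrow H^0(\OO_C(t))\big/x^mH^0(\OO_C(e)).
\]
Its kernel $W_{e,m}(C)$ consists of the classes vanishing on the scheme $Z_m=C\cap V(x^m)$, so the dimension of the kernel is upper semicontinuous. If $H^1(\OO_C(t))=0$, Riemann-Roch gives
\begin{equation}\label{exp}
\dim W_{e,m}(C)\ \ge\ \bigl[N(e,m)-dm+h^1(\OO_C(e))\bigr]_+,
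\end{equation}
with equality exactly when $\Phi_{e,m}(C)$ has maximal rank.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $\Phi_{e,m}(C)$ has maximal rank, then so does $\times x^m\colon[M(C)]_e\to[M(C)]_t$.
\item[(b)] If $[M(C)]_t=0$, then $\Phi_{e,m}(C)$ is surjective.
\item[(c)] If $[R]_e\to H^0(\OO_C(e))$ is bijective, then $\Phi_{e,m}(C)$ has the same kernel and cokernel as $[R]_t\to H^0(\OO_C(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cokernels of $\Phi_{e,m}(C)$ and $\times x^m$ coincide. Suppose that $\Phi_{e,m}(C)$ is injective and that $x^m\sigma=F|_C$. Then $x^m$ divides $F$, so $\sigma$ is the restriction of a form. This proves (a) and (b), and (c) is the snake lemma.
\end{proof}

Since $[M(C)]_e=0$ for $e<0$, Theorems \ref{A} and \ref{B} will follow once we show that all the maps $\Phi_{e,m}(C)$ have maximal rank. We use the following known results.

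\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] For the curves in Theorems \ref{A} and \ref{B}, every map $[R]_t\to H^0(\OO_C(t))$ has maximal rank. See \cite{HH1} for lines, \cite{HH2} for a rational space curve with lines, and \cite{Hi,BE,LaMRC} for connected curves.
\item[(b)] Let $C\subset\PP^3$ be general of type $(d,g)$ with $d\ge3$ and $g\ge0$. Then $H^1(\OO_C(2))=0$ and $h^1(\OO_C(1))=[g-d+3]_+$, by the Brill-Noether and Gieseker-Petri theorems.
\item[(c)] For $C$ as in {\rm(b)}, the set $C\cap H$ is general in $H$ unless $(d,g)=(6,4)$. Moreover $H^1(\mathcal N_C(-2))=0$ unless $(d,g)$ is $(4,1)$, $(5,2)$, $(6,2)$, $(6,4)$, $(7,5)$ or $(8,6)$ \cite[Theorems 1.4 and 1.5]{LaGen}.
\end{enumerate}
\end{theorem}

By Lemma \ref{basic}(c) and Theorem \ref{known}, the map $\Phi_{e,m}(C)$ has maximal rank in the following cases:
\begin{equation}\label{easy}
e=-1;\qquad e=0\text{ and }g\ge0;\qquad n=3,\ e=1\text{ and }g\ge\max\{1,d-3\}.
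\end{equation}

\begin{lemma}\label{small}
If $C\subset\PP^3$ is a general curve of admissible type and $m\le2$, then $\Phi_{e,m}(C)$ has maximal rank.
\end{lemma}

\begin{proof}
For $m=1$ the set $C\cap H$ is general, except for the type $(6,4)$, where $M(C)=0$.

Let $m=2$ and $e\ge0$. The six exceptional types are covered by \eqref{easy} if $e=0$. If $e\geq1$, they have $[M(C)]_t=0$ by Theorem \ref{known}(a).

In the other cases, each component of $C$ that is not a conic has $H^1(\mathcal N(-2))=0$. Its intersection with $V(x^2)$ is then a general union of tangent vectors at points of $H$. We specialize $\min\{d,p_{t-1}\}$ of the vectors to point toward $(1:0:0:0)$, and the others to general vectors in $H$. If there is a conic, we put its two vectors in the first group, which is possible because $p_{t-1}\ge3$.

For a form $F_0+xF_1$ with $F_i\in S$, a vector of the first kind at $P$ imposes $F_0(P)=F_1(P)=0$. A vector of the second kind involves only $F_0$. If $d\le p_{t-1}$, the conditions are independent. Otherwise exactly $p_{t-1}$ of them force $F_1=0$. The rest have maximal rank on $F_0$, since a general tangent vector imposes two conditions on any space of forms of dimension at least two.
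\end{proof}

\section{Curves with a part on a quadric surface}\label{s3}

In this section and the next two, $n=3$.

\begin{definition}
A reduced curve $X\subset\PP^3$ is a \emph{model} for the type $(d,g)$ if there is a birational map $\widetilde X\to X$ from a nodal curve such that $\widetilde X\to\PP^3$ is a limit, as a map, of general curves of type $(d,g)$.
\end{definition}

If a model $X$ is transverse to $H$, then semicontinuity gives, for the general curve $C$,
\begin{equation}\label{semi}
\dim W_{e,m}(C)\le\dim W_{e,m}(X).
\end{equation}

Our models have the form $C'\cup G$. Here $C'$ is transverse to a smooth quadric $Q$, and $G\subset Q$ is a nodal curve of degree $k$ and bidegree $(k-e-1,e+1)$. We use two shapes for $G$.
\begin{itemize}
\item A \emph{grid} is a union of $k$ lines. It can be made to pass through $k$ general points of $Q$.
\item For $e\ge1$ and $b:=k-2e\ge3$, a curve of the \emph{second shape} is $Y\cup\ell\cup E_1\cup\dots\cup E_{e-1}$. Here $Y$ is smooth of bidegree $(b,1)$, the line $\ell$ has bidegree $(0,1)$, and the $E_i$ are smooth conics. It can be made to pass through $2k-e-1$ general points of $Q$, with $2b+1$ of them on $Y$.
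\end{itemize}

Grids suffice when $g\le0$, because trees of rational curves can be smoothed.

\begin{lemma}\label{tree}
Let $C'$ be the disjoint union of a rational curve $C_0$ and some lines, and let $G$ be a grid meeting $C_0$. Let $c$ be an integer between $\deg C_0$ and the degree of the connected component of $C'\cup G$ that contains $G$. Then $C'\cup G$ is a model for the type whose rational component has degree $c$.
\end{lemma}

\begin{proof}
Attach lines to $C_0$ one at a time, each at one point, until the degree is $c$. Separate all other intersections.
\end{proof}

For positive genus we need more preparation. Call an unramified map $f$ from a connected nodal curve to $\PP^3$ \emph{principal} if $H^1(\mathcal N_f)=0$ and $f$ is a limit of general curves of an admissible type. Such a map is a smooth point of the space of stable maps, so its small deformations are principal too. An unramified map from a connected nodal curve of admissible type with $H^1(f^*\OO(1))=0$ is principal, by the Euler sequence.

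\begin{lemma}\label{attach}
Let $f$ be principal. Attach to it a curve $T$, which is either a line meeting it at $i\le2$ points and not tangent there, or a smooth conic meeting it at $i\le5$ points where the plane of $T$ is transverse to $f$. If $i\geq1$ and the resulting type is admissible, then the resulting map is principal.
\end{lemma}

\begin{proof}
The curve $T$ can follow any deformation of $f$, so to identify the component we may take $f$ general. That the union is then a limit of general curves is \cite[Theorems 1.6 and 1.9]{LaRed}.

The normal bundle $\mathcal N$ of the union is described in \cite{HH3}. On the old curve it contains $\mathcal N_f$ with finite colength, so it has no $H^1$ there. On $T$, twisted down by the $i$ nodes, it contains $\OO_{\PP^1}(1-i)^2$ with finite colength if $T$ is a line. If $T$ is a conic, it is an extension of $\OO_{\PP^1}(2)$ by $\OO_{\PP^1}(4-i)$. Hence $H^1(\mathcal N)=0$.
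\end{proof}

\begin{proposition}\label{model}
Let $e\ge1$, $b=k-2e\ge3$ and $\gamma=\min\{\gm(k),\,k+2e-5\}$. Let $(d,g)$ and $(d',g')\ne(6,4)$ be admissible, with $d'=d-k\ge3$ and $0\le g'\le g$. Put $\delta_0=1+[g-g'-\gamma]_+$, and assume that
\[
\delta_0\le2b+1\qquad\text{and}\qquad g\le\gamma+2d'-3 .
\]
Let $C'$ be a general curve of type $(d',g')$, and let $Q$ be any smooth quadric transverse to it. Suppose that $G\subset Q$ has the second shape and that $Y$ contains a set $\Delta_0$ of $\delta_0$ points of $C'$, all smooth on $G$. Then $C'\cup G$ is a model for $(d,g)$. For general $Q$ such a curve $G$ exists.
\end{proposition}

\begin{proof}
Put $g''=\min\{\gamma,g-g'\}$.

\smallskip\noindent{\bf Step 1}: \emph{$G$ has a principal partial normalization $\widetilde G$ of genus $g''$.}

Keep between $1$ and $b$ nodes of $Y\cup\ell$. The result has $H^1(\OO(1))=0$, because this holds for a curve of bidegree $(b,2)$. Each conic meets $Y\cup\ell$ in $b+2\ge5$ points, and we keep between $1$ and $5$ of them. This realizes every genus from $0$ to $(b-1)+4(e-1)=k+2e-5$.

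Attach the conics in increasing order of the number of nodes kept. Then $\rho$ is a concave function of the number of conics attached, and it is nonnegative at both ends. So Lemma \ref{attach} applies at every stage.

\smallskip\noindent{\bf Step 2}: \emph{It suffices to find one triple $(C',\Delta_0,G)$ for which gluing $C'$ to $\widetilde G$ along $\Delta_0$ gives a principal map.}

Fix $Q$ and let $C'$ vary. The pairs $(C',\Delta_0)$ form an irreducible variety, since the monodromy on $C'\cap Q$ is the full symmetric group. Any $\delta_0\le2b+1$ points of the smooth rational curve $Y$ impose independent conditions on $|\OO_Q(b,1)|$. Thus the triples form an open subset of a bundle of products of projective spaces over an open set of pairs, and so form an irreducible variety.

The choices of nodes to be kept give a finite \'etale cover of this variety. A component of the cover that contains a principal map consists of limits of general curves, and it surjects onto the variety of triples.

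\smallskip\noindent{\bf Step 3}: \emph{Construction of such a triple.}

Put $w=g'+\delta_0-1$, so that $g=g''+w$. Our hypotheses give $w=\max\{g-\gamma,g'\}\le2d'-3$. We keep $k$ and $g''$ fixed and argue by induction on $d'\geq1$. The induction covers all $(d',g',\delta_0)$ such that:
\begin{itemize}
\item $g'\geq0$ and $1\le\delta_0\le2b+1$;
\item the types $(d',g')\ne(6,4)$ and $(k+d',g''+w)$ are admissible;
\item either $w\le2d'-3$ or $w\le\min\{3,d'\}$.
\end{itemize}

For $d'=1$, take a general line meeting $Y$ in $\delta_0\le2$ points. For $d'\ge2$ we choose a line or conic $T$ and integers $i,j$ as follows.

If $w\le3$, then $w\le d'$. Let $T$ be a line. Take $(i,j)=(2,0)$ if $g'>0$, take $(1,1)$ if $g'=0<w$, and take $(1,0)$ if $w=0$.

If $w\ge4$, then $d'\ge4$. Let $T$ be a conic, $i=\min\{g',4\}+1$ and $j=5-i$. Note that $i\le d'-2$, since $(d',g')\ne(6,4)$, and that $j\le4\le\deg Y$.

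The triple $(d'-\deg T,\ g'-i+1,\ \delta_0-j)$ again satisfies the conditions. In the line case, $w$ drops to $[w-1]_+$, and $g'\le3$ forces $d'\geq g'+3$ if $g'>0$. In the conic case, $w$ drops by $4$. The total $\rho$ rises by $4$, and either the new $g'$ is zero or $\rho(d',g')$ rises by $4$ as well.

Take a general principal triple $(C'_1,\Delta_1,G_1)$ for these smaller values. Choose $T$ through $i$ points of $C'_1$ and $j$ points of $Y$. For a conic, take the five points in a general plane; no three of them are collinear, by the trisecant lemma. By Lemma \ref{attach}, both $C'_1\cup T$ and $C'_1\cup T\cup\widetilde G_1$ are principal.

Now smooth $C'_1\cup T$ to a general curve of type $(d',g')$. Since $C'_1\cup T$ meets $Q$ properly, the $\delta_0$ marked points move along with it on $Q$, after a base change. The curve $Y$ can follow them, because they impose independent conditions. The resulting deformation of the whole curve is principal and has the required form.
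\end{proof}

\section{Two reduction steps}\label{s4}

\subsection{A quadric transverse to the plane}

\begin{proposition}\label{Qstep}
Let $e\ge2$, and let $G\subset Q$ have bidegree $(t+1,e+1)$, so that $k=t+e+2$. Assume that $H$ is transverse to $C'\cup G$ and misses $C'\cap Q$. Then
\[
\dim W_{e,m}(C'\cup G)\le\dim W_{e-2,m}(C').
\]
Moreover, $D(e,m)=D(e-2,m)+k$.
\end{proposition}

\begin{proof}
On $Q$, the scheme $Z=G\cap V(x^m)$ has the Koszul resolution
\[
0\to\OO_Q(-m-1,-1)\to\OO_Q(-1,m-1)\oplus\OO_Q(e,e)\to\mathcal I_{Z|Q}(t,t)\to0 .
\]
The bundles with an entry $-1$ have no cohomology. So, modulo $x^m$, a form vanishing on $Z$ is the equation of $Q$ times a form $F'$ of degree $t-2$. If it also vanishes on $C'\cap V(x^m)$, then $F'\in W_{e-2,m}(C')$. The last assertion follows from \eqref{D}.
\end{proof}

\subsection{A quadric that collapses onto the double plane}

Let $Q$ be defined by $x^2=q(y)$, where $q$ is a nondegenerate quadratic form. The involution $\iota\colon x\mapsto-x$ exchanges the two rulings, and its quotient is the projection $Q\to H$. The exchange argument in the next proof is of the kind used for secant varieties in \cite{Ad,BC}.

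\begin{lemma}\label{pairs}
If $0\le\alpha<\beta$, then any number of general pairs $\{z,\iota z\}$ impose conditions of maximal rank on $V=H^0(\OO_Q(\alpha,\beta))$.
\end{lemma}

\begin{proof}
Let $V_j\subset V$ be cut out by $j$ general pairs. If the statement fails, there is a $j$ with $\dim V_j=\dim V-2j\ge2$ such that the next pair imposes only one condition. Then $f/f_0$ is $\iota$-invariant for all nonzero $f,f_0\in V_j$. Let $V^\sharp\supset V_j$ be the space of all $f\in V$ for which $f/f_0$ is invariant.

If one of the $j$ pairs is replaced by a new general pair, the old and new spaces $V_j$ share the nonzero subspace $V_{j+1}$. So they determine the same $V^\sharp$. Hence $V^\sharp$ does not depend on the pairs. Each general pair imposes exactly one condition on it, and therefore
\[
\dim V^\sharp=\dim V_j+j>\tfrac12\dim V .
\]
On the other hand, the moving part of $V^\sharp$ is pulled back from a system of plane curves, of some degree $i\le\alpha$. Thus $\dim V^\sharp\le\binom{\alpha+2}2\le\frac12(\alpha+1)(\beta+1)$, a contradiction.
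\end{proof}

Let $e\ge0$ and $m\ge3$. For an integer $k$ we put
\begin{equation}\label{kappa}
\begin{gathered}
\kappa=D(e,m)-D(e,m-2)=\frac{2m+3e+4}3,\qquad\theta=k-\kappa,\\
\delta=(e+1)^2+\lfloor\theta(m-2)\rfloor .
\end{gathered}
\end{equation}

\begin{proposition}\label{Hstep}
Let $k\ge\max\{\kappa,2e+3\}$, and fix a shape of degree $k$ that can pass through $\delta$ general points. Let $C'$ be a general curve of type $(d',g')\ne(6,4)$ with $H^1(\OO_{C'}(e))=0$. Assume that $\Phi_{e,m-2}(C')$ and $\Phi_{e-1,m-1}(C')$ have maximal rank, and that
\begin{equation}\label{room}
d'\ge\delta+p_{e-1}-1,\qquad d'-h^1(\OO_{C'}(e-1))+p_{e-1}\ge\delta .
\end{equation}
Then there is a curve $G$ of the given shape, lying on a smooth quadric transverse to $C'$ and passing through $\delta$ points of $C'$, such that $C'\cup G$ is transverse to $H$ and
\[
\dim W_{e,m}(C'\cup G)\le[N(e,m)-(d'+k)m]_+ .
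\]
One of the $\delta$ points may be placed on a prescribed component of $C'$. If $e=0$, they lie on distinct components. For the second shape, $\min\{\delta,2b+1\}$ of them lie on $Y$.
\end{proposition}

\begin{proof}
Put $d=d'+k$ and $a=k-e-1$, and note that \eqref{room} implies $d'\ge\delta$. The points $P_1,\dots,P_{d'}$ of $C'\cap H$ are general. We work in the chart $y_0=1$, where $C'$ is given near $P_i$ by power series $y=u_i(x)$. We represent classes modulo a power of $x$ by forms of smaller degree in $x$.

\smallskip\noindent{\bf Step 1}: \emph{Choice of the points.}

For $F'\in W_{e,m-2}(C')$ write $F'|_{C'}=x^{m-2}\sigma$. Let $\Lambda$ be the space of pairs $(F',B)$, where $F'\in W_{e,m-2}(C')$ and $B=B_0+xB_1$ with $B_0\in[S]_e$, $B_1\in[S]_{e-1}$. Each of the two points $z\in Q$ over $P_i$ gives a linear condition
\begin{equation}\label{glue}
\sigma(P_i)=B(z)
\end{equation}
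on $\Lambda$. We claim that one can choose a set $\Delta$ of $\delta$ indices, and one point $z_i$ over $P_i$ for each $i\in\Delta$, so that these conditions have maximal rank.

Choose them one at a time. The first index is arbitrary, since $B_0$ is free. Suppose that $j<\delta$ independent conditions cut out $\Lambda_j\ne0$, and that no remaining index gives a new condition. Comparing the two points over each remaining $P_i$ shows that, on $\Lambda_j$, the form $B_1$ vanishes at $d'-j\ge p_{e-1}$ general points. So $B_1=0$, and then $\sigma(P_i)=B_0(P_i)$ for all $i$.

Hence $(F',B)\mapsto F'-x^{m-2}B_0$ embeds $\Lambda_j$ in $W_{e-1,m-1}(C')$. That space is therefore nonzero, and by \eqref{exp} its dimension is
\[
N(e,m-2)+p_e-d'(m-1)+h^1(\OO_{C'}(e-1)).
\]
Since $\dim\Lambda\ge N(e,m-2)-d'(m-2)+p_e+p_{e-1}$, we get
\[
j=\dim\Lambda-\dim\Lambda_j\ge d'-h^1(\OO_{C'}(e-1))+p_{e-1}\ge\delta .
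\]
This contradiction proves the claim.

If $e=0$, condition \eqref{glue} depends only on the component containing $P_i$, and \eqref{room} says that $C'$ has at least $\delta$ components. So the points can be taken on distinct components.

Let $\Lambda_\Delta$ be the subspace cut out by the chosen conditions. As $p_e+p_{e-1}=(e+1)^2\le\delta$, we have
\[
\dim\Lambda_\Delta=[r_1]_+,\qquad r_1=N(e,m-2)-d'(m-2)+(e+1)^2-\delta .
\]

\smallskip\noindent{\bf Step 2}: \emph{The curve.}

Whatever choices were made, the $z_i$ are general points of $Q$. Let $G_0\subset Q$ be a general curve of the given shape through them, with the points distributed as in the statement. It misses all the other points of $Q$ over $C'\cap H$.

Let $\Theta$ be the space of sections of $\OO_Q(t)$ that vanish on $G_0$ and on both points over every $P_i$. Dividing by the equation of $G_0$ identifies $\Theta$ with the sections of $\OO_Q(t-a,m-1)$ that vanish on $d'-\delta$ general pairs and on the $\delta$ general points $\iota z_i$. Since $k\ge2e+3$, we have $t-a<m-1$. Lemma \ref{pairs} gives
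\[
\dim\Theta=[r_2]_+,\qquad r_2=(t-a+1)m-2d'+\delta .
\]
(If $t-a<0$, both sides are zero.)

Let $\varphi_\tau(x:y)=(\tau x:y)$. By Hensel's lemma, $z_i$ lifts to a $\KK[[\tau]]$-point
\[
z_i(\tau)=\bigl(\xi_i(\tau),\,u_i(\tau\xi_i(\tau))\bigr)
\]
of $Q$, and $\varphi_\tau(z_i(\tau))$ lies on $C'$. The $z_i$ impose independent conditions on the linear systems of the components of $G_0$. So $G_0$ lifts to a curve $G_\tau\subset Q$ through the $z_i(\tau)$.

We take $G=\varphi_\tau(G_\tau)$. It is defined over $\KK((\tau))$, and by spreading out it suffices to work over this field.

\smallskip\noindent{\bf Step 3}: \emph{Passage to the limit.}

Write an element of $W=W_{e,m}(C'\cup G)$ as
\[
F=\tau^2U_0+\tau xU_1+x^2F',\qquad U_0,U_1\in S\otimes\KK((\tau)),
\]
and put $U=U_0+xU_1$. The bundle $\OO_Q(e-a,-1)$ has no cohomology, so $H^0(\OO_{G_\tau}(e))=H^0(\OO_Q(e))$. Hence there is a unique $B=B_0+xB_1$ with $F(\tau x,y)=\tau^mx^mB$ on $G_\tau$. That is,
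\begin{equation}\label{onG}
U+x^2F'(\tau x,y)=\tau^{m-2}x^mB\quad\text{on }G_\tau .
\end{equation}
The triples $(U,F',B)$ with coefficients in $\KK[[\tau]]$ form a lattice in $W$. Their reductions $(\bar U,\bar F',\bar B)$ modulo $\tau$ form a $\KK$-vector space of dimension $\dim W$.

Consider such a triple. Each series $F(x,u_i(x))$ is divisible by $x^m$. Its first two coefficients show that $\bar U_0(P_i)=\bar U_1(P_i)=0$. Since $F\equiv x^2F'$ modulo $\tau$, we also get $\bar F'\in W_{e,m-2}(C')$.

For $i\in\Delta$, the value of the series $F(x,u_i(x))/x^m$ at $x=\tau\xi_i(\tau)$ equals $B(z_i(\tau))$. Modulo $\tau$ this is \eqref{glue}. Thus $(\bar F',\bar B)\in\Lambda_\Delta$. If $(\bar F',\bar B)=0$, then \eqref{onG} shows that $\bar U$ vanishes on $G_0$, so $\bar U\in\Theta$. We conclude that
\[
\dim W\le[r_1]_++[r_2]_+ .
\]

\smallskip\noindent{\bf Step 4}: \emph{The count.}

Using $N(e,m)-N(e,m-2)=(t+1)^2$, one finds $r_1+r_2=N(e,m)-dm$. Let $\varepsilon\in[0,1)$ be the fractional part of $\theta(m-2)$. By \eqref{kappa},
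\[
r_1=(m-2)\bigl(D(e,m)-d\bigr)+\varepsilon,\qquad r_2=2\bigl(D(e,m)-d\bigr)-\varepsilon .
\]
Both are integers. Hence both are nonnegative if $d\le D(e,m)$, and both are nonpositive if $d\ge D(e,m)$. In either case $[r_1]_++[r_2]_+=[N(e,m)-dm]_+$.
\end{proof}

\begin{example}
For $(d,g)=(22,25)$, both $[M(C)]_2$ and $[M(C)]_7$ have dimension $10$. With $e=2$, $m=5$ and $k=7$ we have $\delta=10$, and we take $C'$ of type $(15,16)$. The space $\Lambda$ has dimension $1+9$, and it is killed by the ten conditions \eqref{glue}. The $20$ sections of $\OO_Q(3,4)$ are killed by five pairs and ten points. So $\times L^5$ is an isomorphism. Only $\delta_0=5$ of the ten points of $C'\cap G$ are smoothed in passing to $C$. The other five serve only to balance the count.
\end{example}

\section{General curves in $\PP^3$}\label{s5}

By Lemma \ref{basic}(a), Theorem \ref{A} follows from the next result.

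\begin{theorem}\label{PhiA}
If $C\subset\PP^3$ is a general curve of admissible type $(d,g)$, then $\Phi_{e,m}(C)$ has maximal rank for all $e\ge-1$ and $m\ge1$.
\end{theorem}

The proof occupies this section. We use induction on $t$, for all types at once. By Lemma \ref{small} and \eqref{easy} we may assume that $m\ge3$, $e\geq 0$ and $H^1(\OO_C(e))=0$. Write $N=N(e,m)$, $D=D(e,m)$ and $d'=d-k$. By \eqref{semi}, it is enough to find a model $X$ with
\[
\dim W_{e,m}(X)\le[N-dm]_+ .
\]
The maps for $C'$ that occur in Propositions \ref{Qstep} and \ref{Hstep} all concern forms of degree $t-2$, so they have maximal rank by induction.

When $e\le1$ we shall take $k=\lceil\kappa\rceil$. Then $k\ge2e+3$ and $\theta\le\frac23$. Consequently
\begin{equation}\label{cap}
\delta\le(e+1)^2+\tfrac23(m-2),\qquad \delta-k\le(e+1)^2-\kappa+\tfrac23(m-3)<0 .
\end{equation}

\subsection{A rational curve together with lines}

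Let $g\le0$, and let $c=d+g$ be the degree of the rational component. Surjectivity of $\Phi_{e,m}$ passes to a union of components. After adding lines we may therefore assume that $d\ge\lfloor D\rfloor$. We take $G$ to be a grid, and $C'$ to be a general union of a rational curve of degree $c'$ and $d'-c'$ lines.

If $e\ge2$, let $k=t+e+2$, so that $d'\ge\lfloor D(e-2,m)\rfloor\geq1$. Let $c'=\min\{c,d'\}$, and let $G$ meet the rational component of $C'$. Lemma \ref{tree} and Proposition \ref{Qstep} give the required model.

If $e\le1$, let $k=\lceil\kappa\rceil$. Since $6D$ is an integer, $d'\ge D(e,m-2)-\frac32$. This bound is $(m^2+2m-6)/6$ for $e=0$ and $(m^2+5m+3)/6$ for $e=1$. In both cases it exceeds $\delta-1$, by \eqref{cap}. So $d'\ge\delta$. Put
\[
c'=\min\{c,d'\}\ \text{ if }e=1,\qquad c'=\min\{c,d'-\delta+1\}\ \text{ if }e=0 .
\]
Then \eqref{room} holds; for $e=0$, note that $C'$ has at least $\delta$ components.

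Apply Proposition \ref{Hstep} with one point on the rational component. The connected component containing $G$ has degree at least $c'+k$ if $e=1$, and at least $c'+k+\delta-1$ if $e=0$. Either way this is at least $c$, so Lemma \ref{tree} shows that $C'\cup G$ is a model.

\subsection{Curves of positive genus}

Let $g\ge1$. Then $e\ge1$, and $g\le d-3$ if $e=1$. By Lemma \ref{basic}(b) we may assume that $[M(C)]_t\ne0$. Theorem \ref{known}(a) then gives $dt+1-g>\binom{t+3}3$, that is,
\begin{equation}\label{low}
d>\frac{t^2+6t+11}6+\frac gt .
\end{equation}

We take $G$ of the second shape and use the notation of Proposition \ref{model}. Its hypothesis $g\le\gamma+2d'-3$ holds in each of the following situations:
\begin{enumerate}
\item[(i)] $g\le d-3$ and $d'\ge3$;
\item[(ii)] $d'\ge5$ and $2d'\ge k-6e+12$.
\end{enumerate}
For (i), use $\gamma\ge k-3$. For (ii), if $\gamma=\gm(k)$ then $g-\gamma\le\lceil4d'/3\rceil\le2d'-3$. If $\gamma=k+2e-5$, the claim follows from $g\le4d/3-4$.

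\medskip\noindent{\bf Case 1}: $e=1$.

Take $k=\lceil\kappa\rceil$, so that $\gamma=k-3$. Put $g'=[g-\gamma-\delta+1]_+$. Then $\delta_0\le\delta\le k\le2b+1$.

By \eqref{low}, $d'>(m^2+4m)/6$. This is at least $\delta-1$, by \eqref{cap} if $m\ge4$ and because $\delta=4$ if $m=3$. So $d'\ge\delta\ge4$. If $g'>0$, then $d'-g'=d-g+\delta-4\ge\delta-1$.

Thus $C'$ is nonspecial, and \eqref{room} and (i) hold. Propositions \ref{Hstep} and \ref{model} give the model.

\medskip\noindent{\bf Case 2}: one of the following holds: $e\ge4$; or $e=3$ and $m\le20$; or $e=2$ and $m\le4$; or $e=2$ and $g\le3m+9$.

Take $k=t+e+2\le2t-1$, so that $b=m+2\ge5$. Since $t\ge5$, \eqref{low} gives $d'>(t^2-6t+17)/6\ge2$. So (i) holds if $g\le d-3$.

If $g\ge d-2$, then \eqref{low} gives $d>(t^2+7t+18)/6$. Hence
\[
d'>\frac{t^2-5t+24}6\ge\max\Bigl\{4,\frac{t+3}2\Bigr\}.
\]
As $k-6e+12\le t+4$, condition (ii) holds.

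Put $g'=[g-\gamma-2b]_+$, so that $\delta_0\le2b+1$. Both possible values of $\gamma$ satisfy $\gamma+2b>4k/3$. Therefore $g'=0$ or $\rho(d',g')>0$, and $(d',g')$ is admissible and different from $(6,4)$. Propositions \ref{model} and \ref{Qstep} give a model $X$ with
\[
\dim W_{e,m}(X)\le\bigl[N-dm+h^1(\OO_{C'}(e-2))\bigr]_+ .
\]

It remains to check that $h^1(\OO_{C'}(e-2))\le m[d-D]_+$. For $e\ge4$ the left side is zero. For $e=2,3$ we have $k\geq 9$, and so $\gamma\ge k-1$.

If $e=3$, then $D\le6m+12$ because $m\le20$. Hence
\[
h^1(\OO_{C'}(1))=[g'-d'+3]_+\le[d/3-2m-4]_+\le\tfrac13[d-D]_+ .
\]
If $e=2$, then $h^1(\OO_{C'})=g'\le[g-3m-9]_+$, which vanishes if $g\le3m+9$. For $m=3,4$ we have $4D/3\le3m+13$, so
\[
g'\le[4d/3-3m-13]_+\le\tfrac43[d-D]_+ .
\]

\medskip\noindent{\bf Case 3}: $e=2$, $m\ge5$ and $g>3m+9$; or $e=3$ and $m\ge21$.

Take $k=\lfloor\kappa\rfloor+1$, so that $\frac13\le\theta\le1$. Then $k\ge7$ if $e=2$, and $k\geq 19$ if $e=3$. The inequality $\delta\le2k-e-1$ follows from
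\[
(m-4)\bigl(\tfrac43-\theta\bigr)\ge e^2+e-6 .
\]
This is clear for $e=2$, and for $e=3$ with $m\ge22$. It also holds for $e=3$ and $m=21$, where $\theta=\frac23$.

Put $g'=\min\{g,\gm(d')\}$. Then $g-g'\le\lceil4k/3\rceil$, so $\delta_0\le\max\{6,\lceil k/3\rceil+2\}$. This is at most $2b+1=2k-4e+1$. It is also at most $\delta$, since $\delta\ge9+\lfloor(m-2)/3\rfloor$ and $k\le(2m+16)/3$.

We now verify \eqref{room} and (ii).

If $e=2$, then $g>3t$, and \eqref{low} gives $d'>(m^2+6m+19)/6$. We have $\delta\le m+7$, and $\delta=10$ if $m=5$. It follows that $d'\ge\delta+2$ and $2d'/3+4\ge\delta$. Since $h^1(\OO_{C'}(1))\le d'/3-1$, these give \eqref{room}.

If $e=3$, then $d'>(m^2+8m+6)/6>4m\ge\delta+5$, and $h^1(\OO_{C'}(2))=0$. Again \eqref{room} holds.

In both cases $d'\ge13$ and $2d'\ge k$, so (ii) holds. Propositions \ref{Hstep} and \ref{model} give the model. This completes the proof of Theorem \ref{PhiA}, and of Theorem \ref{A}. \qed

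\section{General curves in $\PP^n$}\label{s6}

For $n\ge4$ a hyperplane has enough room to replace the quadric. We begin with two estimates.

\begin{lemma}\label{est}
Let $n\ge4$, $e\ge0$ and $m\ge2$. Then
\[
D(e-1,m+1)\ge D(e,m-1)+1\quad\text{and}\quad D(e,m)-D(e,m-1)\ge\frac{4m-5}3+2 .
\]
\end{lemma}

\begin{proof}
We have
\[
D(e-1,m+1)-D(e,m-1)=\frac1{m^2-1}\sum_{i=1}^{m-1}(p_e+p_t-p_{e+i}-p_{t-i}).
\]
The $i$-th term is a sum of $i(m-i)$ second differences $p_j-2p_{j-1}+p_{j-2}$ with $j\ge2$. Each of these is at least $3$, so the total is at least $m/2$.

Next, $p_{e+j+1}-p_{e+j}\ge\binom{j+3}2$, and so
\[
D(e,m)-D(e,m-1)=\frac1{m(m-1)}\sum_{j=1}^{m-1}j\,(p_{e+j+1}-p_{e+j})\ge\frac{3m^2+17m+26}{24}.
\]
The last quantity exceeds the asserted bound by $(m-2)(m-3)/8\ge0$.
\end{proof}

We also use a consequence of the nonvanishing of Wronskians, which was applied to jets in \cite{AH}: on any space of binary forms, vanishing to order $m$ at a general point imposes as many conditions as vanishing at $m$ general points.

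\begin{proof}[Proof of Theorem \ref{B}]
A curve with $d\ge ng+1$ specializes to a nonspecial nodal curve built from a line by attaching $g$ rational normal curves at two points each, and further lines at one point each. This nodal curve has $H^1(T_{\PP^n}(-1)|_C)=0$. So the general curve has $H^1(\mathcal N_C(-1))=0$, and $C\cap H$ is a general set of points. The same is clear for lines. This proves that $\Phi_{e,1}(C)$ has maximal rank.

We show that all $\Phi_{e,m}(C)$ have maximal rank, by induction on $e$ and then on $m$. By \eqref{easy} we may assume that $m\geq2$, that $e\ge0$ for lines, and that $e\ge1$ for connected curves. Write $N=N(e,m)$, $D=D(e,m)$ and $D'=D(e,m-1)$. We have the exact sequence
\begin{equation}\label{lev}
0\to W_{e,m-1}(C)\stackrel{\times x}{\longrightarrow}W_{e,m}(C)\to[I_{C\cap H|H}]_t .
\end{equation}
If $d\le D'$, it gives $\dim W_{e,m}(C)\le N-dm$. Then equality holds, and the last map in \eqref{lev} is surjective.

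Injectivity of $\Phi_{e,m}$ passes from a subcurve to the whole curve. Using a specialization as above to remove a line or a rational normal curve, we may thus assume that $D'<d<D+n$.

\smallskip\noindent{\bf Step 1}: \emph{The residual curve.}

Put $d'=\lfloor D'\rfloor$ if $d\le D-1$, and $d'=\lceil D'\rceil$ otherwise. Let $k=d-d'$, and let $C'$ be a general curve of the same kind as $C$ and of degree $d'$. In the connected case, give it genus $g'=\min\{g,\lfloor(d'-1)/n\rfloor\}$. Let $U$ be the image of $W_{e,m}(C')$ in $[I_{C'\cap H|H}]_t$, and let $\nu$ be its codimension there.

If $d\le D-1$, then $\nu=0$ and $\dim W_{e,m}(C')=N-d'm$. Also
\[
km+d'=md-(m-1)d'\le m(D-1)-(m-1)(D'-1)<p_t,
\]
so $\dim U\ge km$.

If $d>D-1$, then $\Phi_{e-1,m+1}(C')$ is surjective, by Lemma \ref{est} and induction. Hence so is $\Phi_{e,m}(C')$. Since $W_{e,m-1}(C')=0$, we get $U\cong W_{e,m}(C')$, of dimension $N-d'm$. Here
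\[
\nu=(m-1)(d'-D')\le m-2,\qquad k>D-D'-2\ge\frac{4m-5}3 .
\]

In both cases $\nu+\lceil k/4\rceil\le k$, and it suffices to show that the rest of the curve imposes $\min\{km,\dim U\}$ conditions on $U$.

\smallskip\noindent{\bf Step 2}: \emph{Connected curves.}

Put $\delta=g-g'+1\le\lceil k/n\rceil+1$. Then $\nu+\delta\le k+1$. We also have $\delta\le d'$. Indeed, $t\ge3$ gives
\[
D-D'<\frac{p_t}m\le\frac{(n+2)p_{t-1}}{3m}\le\frac{nD'}2 .
\]
So $k<n(D'/2+1)$ and $\delta<D'/2+3\le d'$, because $D'\geq p_2\ge10$.

Let $\eta\colon\PP^1\to H$ be a general map of degree $k$ sending $\delta$ general points to $\delta$ points of $C'\cap H$. Let $\xi$ be a general binary form of degree $k$. By Lagrange interpolation there is a deformation $\eta_\tau$ of $\eta$ such that the curve $(\tau\xi:\eta_\tau)$ meets $C'$ at these $\delta$ parameter values. The union is nonspecial, since $\delta\le k+1$, so it is a limit of general curves of degree $d$ and genus $g$. As $\tau\to0$, the conditions imposed by the new component become the conditions that $F(0,\eta)$ be divisible by $\xi^m$.

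The curve $\eta(\PP^1)$ is a general rational curve in $H\cong\PP^{n-1}$, and the other $d'-\delta$ points of $C'\cap H$ are general. By Theorem \ref{known}(a), the elements of $U$ vanishing on $\eta(\PP^1)$ form a space of dimension at most
\[
[p_t-(kt+1)-(d'-\delta)]_+=[\dim U+\nu+\delta-kt-1]_+\le[\dim U-km]_+ .
\]
The zeros of $\xi$ are general, so the Wronskian argument gives the required number of conditions.

\smallskip\noindent{\bf Step 3}: \emph{Lines.}

Specialize the other $k$ lines into $H$ in the same way. We obtain jets of length $m$ at general points of $k$ general lines in $H$. By the Wronskian argument we may replace each jet by $m$ general points of its line.

Let $f(s)$ be the number of conditions that $s$ general lines of $H$ impose on $U$. By Rado's theorem on independent transversals \cite{Rado}, our points impose
\[
\min_{0\le s\le k}\{f(s)+m(k-s)\}
\]
conditions. The function $f$ is concave, so this minimum is $\min\{km,f(k)\}$. By Theorem \ref{known}(a) in $H$,
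\[
\dim U-f(k)\le[\dim U+\nu-k(t+1)]_+\le[\dim U-km]_+ .
\]
Thus the points impose $\min\{km,\dim U\}$ conditions, as required.
\end{proof}

\section{Open questions}\label{s7}

Theorem \ref{A} covers the whole Brill-Noether range in $\PP^3$, but Theorem \ref{B} covers only part of it in $\PP^n$. We expect the following, which we have not proved.

\begin{conjecture}
Let $n\ge4$, and let $C\subset\PP^n$ be a general curve of genus $g$ embedded by a general linear series of degree $d$, where $(n+1)d-ng-n(n+1)\ge0$. Then $M(C)$ has SLP.
\end{conjecture}

Both of our proofs use that $C\cap H$ is a general set of points. For $n\ge5$ this fails when the genus is close to its maximum \cite{LaGen}, so a further idea is needed there.

In $\PP^3$, our disconnected curves have at most one component that is not a line, and that component is rational.

\begin{question}
Does $M(C)$ have SLP when $C\subset\PP^3$ is a general disjoint union of connected curves of arbitrary admissible types?
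\end{question}

\end{document}
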